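\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\title{The Dimension of Exceptional Rays\\ on Trees and Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssust}{s_{\text{sust}}}
\newcommand{\scloud}{s_{\text{cloud}}}

\begin{document}
\maketitle

\begin{abstract}
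Let \(A\) be a bounded ergodic process on a regular tree or, more generally, a stationary quantity that adds up along the geodesics of a non-elementary hyperbolic group, such as a first-passage time. Assuming no independence or mixing, we determine the Hausdorff dimension of the set of rays with any prescribed asymptotic mean: it is the Legendre transform of a pressure. Exceptional means occur on both sides of the typical one, unless \(A\) is within bounded distance of a multiple of the metric. Near the typical mean Cram\'er's theorem always holds, and its rate function is the codimension of the exceptional rays.
\end{abstract}

\tableofcontents

\section{Introduction}

Let \(A\) be an ergodic automorphism-invariant process on the edges of the \(d\)-regular tree \(T_d\), \(d\ge3\), with marginal \(X\). Along a typical ray its averages tend to \(\EE(X)\). Benjamini and Gurel-Gurevich \cite{BG} asked whether some exceptional ray must have a larger asymptotic mean, and showed that it must for percolation with \(d\ge4\). Gurel-Gurevich and Hen \cite{GH} have now proved this for all non-constant processes of finite variance, with a gap depending only on the law of \(X\).

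For i.i.d.\ processes far more is known. The speeds of a tree-indexed random walk are determined by Cram\'er's rate function and the dimensions of the tree \cite{LP,BP}, and Attia and Barral \cite{AB} found the dimension of every level set of the asymptotic mean. These proofs rest on independence. For a general ergodic process, three questions remain:
\begin{enumerate}
\item Which asymptotic means occur, and how many rays have each of them?
\item Is the answer still governed by large deviations?
\item Does any of this extend beyond trees?
\end{enumerate}

We answer them for bounded processes, on all non-elementary hyperbolic groups. Let \(\Gamma\) be such a group, with identity \(o\) and a word metric \(|x-y|\). Write \(|x|=|x-o|\), \(S_n=\{x:|x|=n\}\), \(v=\lim\frac1n\log|S_n|\), and
\[
(x|z)_y=\tfrac12\big(|x-y|+|y-z|-|x-z|\big).
\]
Fix an ergodic measure-preserving action of \(\Gamma\) on a probability space \((\Omega,\PP)\).

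\begin{definition}[Path processes]\label{def:path}
A \textbf{path process} is a family \((A_{x,y})_{x,y\in\Gamma}\) of \(\RR^k\)-valued random variables with \(A_{\gamma x,\gamma y}(\gamma\omega)=A_{x,y}(\omega)\), such that for some constant \(K\), a.s.\ for all \(x,y,z\),
\begin{gather*}
A_{x,y}=A_{y,x},\qquad |A_{x,y}|\le K(1+|x-y|),\\
|A_{x,y}+A_{y,z}-A_{x,z}|\le K\big(1+(x|z)_y\big).
\end{gather*}
\end{definition}

The sums along paths of a bounded ergodic edge or vertex process on \(T_d\) form a path process. So do the passage times of first-passage percolation on \(\Gamma\), for any ergodic edge weights bounded away from \(0\) and \(\infty\).

For \(\zeta\) in the boundary \(\partial\Gamma\), let \((\zeta_n)\) be a geodesic ray from \(o\) to \(\zeta\). Put
\[
\MM(\zeta)=\lim_{n\to\infty}\tfrac1nA_{o,\zeta_n},\qquad \cE(\alpha)=\{\zeta:\MM(\zeta)\text{ exists and equals }\alpha\}.
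\]
For real \(A\), write \(\MM_*\) and \(\MM^*\) for the lower and upper limits; \(\ssust=\sup_\zeta\MM_*(\zeta)\) is the sustainable speed. Hausdorff dimension is normalized so that \(\dim\partial\Gamma=v\). On \(T_d\) we have \(v=\log(d-1)\).

The usual free energy does not determine \(\dim\cE(\alpha)\), because it can be dominated by paths that stop at very rare vertices (Remark \ref{rem:worm}). We therefore allow such vertices to be discarded. An \textbf{invariant set} is a random set \(U\subseteq\Gamma\) with \(U(\gamma\omega)=\gamma U(\omega)\), and its \textbf{density} is \(\PP(o\in U)\).

\begin{definition}[Pressure]
The \textbf{pressure} \(P(A)\) of a real path process is the infimum of all \(t\) for which some invariant set \(U\) of positive density satisfies
\[
\sum_{x\in U}e^{A_{o,x}-t|x|}<\infty\qquad\text{a.s.}
\]
For an \(\RR^k\)-valued path process, let
\[
P(\beta)=P(\beta\cdot A),\qquad f(\alpha)=\inf_{\beta\in\RR^k}\big(P(\beta)-\beta\cdot\alpha\big),\qquad I=\{f>-\infty\}.
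\]
\end{definition}

Our main result describes all the level sets at once.

\begin{theorem}\label{thm:spectrum}
For every path process, \(I\) is non-empty, compact and convex, and \(P(\beta)=\max_{\alpha\in I}(f(\alpha)+\beta\cdot\alpha)\). Almost surely, simultaneously for all \(\alpha\), the set \(\cE(\alpha)\) is non-empty if and only if \(\alpha\in I\), and then
\[
\dim\cE(\alpha)=f(\alpha).
\]
If \(k=1\), then \(\ssust=\max I\) a.s.
\end{theorem}

Next, let \(A\) be real. Almost every ray, for the Patterson--Sullivan measure, has the same mean \(\bar\alpha\) (Lemma \ref{lem:typical}), and \(f(\bar\alpha)=v\). On \(T_d\), \(\bar\alpha=\EE(X)\). There is only one obstruction to the existence of other means.

\begin{theorem}\label{thm:dichotomy}
For a real path process, exactly one of the following holds.
\begin{enumerate}
\item There is a constant \(C\) with \(\big|A_{x,y}-\bar\alpha|x-y|\big|\le C\) a.s.\ for all \(x,y\).
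\item \(P(\beta)>v+\beta\bar\alpha\) for all \(\beta\ne0\). In this case \(\bar\alpha\) is an interior point of \(I\), and \(\dim\cE(\alpha)\to v\) as \(\alpha\to\bar\alpha\).
\end{enumerate}
\end{theorem}

For example, first-passage percolation with non-constant i.i.d.\ weights, bounded as above, is in the second case: with positive probability the weights in a large ball are all nearly minimal, or all nearly maximal.

We turn to large deviations. Choose \(L>0\) with \(\big|A_{x,y}-\bar\alpha|x-y|\big|\le L|x-y|+C\), and let
\[
\beta_0=\frac v{2L},\qquad\alpha_1=\frac{P(\beta_0)-v}{\beta_0}.
\]
In the second case of Theorem \ref{thm:dichotomy} we have \(\alpha_1>\bar\alpha\). Define
\[
Z_n(\beta)=\sum_{x\in S_n}e^{\beta A_{o,x}},\qquad N_n(\alpha)=\#\{x\in S_n:A_{o,x}\ge\alpha n\}.
\]

\begin{theorem}\label{thm:cramer}
For \(|\beta|\le\beta_0\), a.s.
\[
\lim_{n\to\infty}\tfrac1n\log Z_n(\beta)=\lim_{n\to\infty}\tfrac1n\log\EE Z_n(\beta)=P(\beta).
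\]
For \(\bar\alpha\le\alpha<\alpha_1\), a.s.
\[
\lim_{n\to\infty}\tfrac1n\log N_n(\alpha)=\lim_{n\to\infty}\tfrac1n\log\EE N_n(\alpha)=\dim\{\MM^*\ge\alpha\}=\dim\cE(\alpha)=f(\alpha).
\]
\end{theorem}

Lower deviations are covered by passing to \(-A\). On trees the estimates become explicit.

\begin{theorem}\label{thm:tree}
Let \(A\) be a bounded, non-constant ergodic process on the edges of \(T_d\). Put \(m=\EE|X-\EE X|\) and \(L=\|X-\EE X\|_\infty\). Then
\[
f(\EE X+s)\ge\log(d-1)-4s^2/m^2\qquad\text{for }|s|\le m/6.
\]
For \(0\le s\le m^2/(50L)\) and any fixed ray \(\gamma\),
\[
\lim_{n\to\infty}\tfrac1n\log\PP\big(A_{\gamma_0,\gamma_n}\ge n(\EE X+s)\big)=f(\EE X+s)-\log(d-1).
\]
\end{theorem}

Bounded stationary sequences need not obey a large deviation principle, even under strong mixing \cite{BD}. So the last formula is a real restriction on the sequences that extend to invariant processes on a tree. Note that all our results assume boundedness, whereas the existence theorem of \cite{GH} needs only finite variance.

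Besides \cite{AB,GH}, the closest earlier results are the following. When \(\Omega\) is a single point and \(A\) is a second invariant metric, versions of Theorems \ref{thm:spectrum} and \ref{thm:dichotomy} are due to Tanaka \cite{Ta} and to Cantrell and Tanaka \cite{CT}; see also \cite{Fu}. For i.i.d.\ first-passage percolation on hyperbolic groups, Basu and Mj \cite{BM} proved the existence of the typical mean. The term \(v/2\) behind Theorem \ref{thm:cramer} parallels the threshold \(\sqrt{d-1}\) above which, by a theorem of Ab\'ert, Fr\k{a}czyk and Hayes \cite{AFH}, a unimodular tree has a growth rate. Our pressure is an analogue of the Gurevich pressure \cite{Sa}, and we follow Bishop and Jones \cite{BJ} in building limit points from a Poincar\'e series.

The main difficulty is that an exceptional ray may drift into ever rarer parts of the environment. Section \ref{sec:upper} uses mass transport and the symmetry \(A_{x,y}=A_{y,x}\) to show that it gains nothing by doing so. Section \ref{sec:lower} constructs rays from stationary random walks and completes the proof of Theorem \ref{thm:spectrum}. Theorem \ref{thm:dichotomy} is proved in Section \ref{sec:existence}, and Theorems \ref{thm:cramer} and \ref{thm:tree} in Section \ref{sec:ld}. Background is collected in Section \ref{sec:prelim}.

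\section{Preliminaries}\label{sec:prelim}

Constants written as \(C\), \(O(1)\) or \(\asymp\) are deterministic. They may depend on \(\Gamma\) and \(A\), and locally uniformly on the parameters \(t,\beta\), but not on vertices or on the choice of an invariant set.

\subsection{Hyperbolic groups}

Hyperbolicity means that \((x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta\) for all \(x,y,z,w\). Rays are always geodesic. The following facts are standard \cite{Gr,GdH}; for (d) see also \cite{Go}.

\begin{fact}\label{fact:geom}\leavevmode
\begin{itemize}
\item[(a)] Every geodesic from \(x\) to \(z\) passes within \((x|z)_y+C\) of \(y\).
\item[(b)] If \(y\) is the vertex at distance \(\lfloor(x|z)_o\rfloor\) from \(o\) on a geodesic from \(o\) to \(z\), then \((o|x)_y\le\delta+1\) and \((x|z)_y\le\delta+1\).
\item[(c)] Rays from \(o\) to \(\xi\) and \(\eta\) stay within \(C\) of each other up to time \((\xi|\eta)_o\). Any two rays with the same endpoint are, after a time shift, eventually within \(C\) of each other.
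\item[(d)] Suppose \((x_{i-1}|x_{i+1})_{x_i}\le c\) and \(|x_i-x_{i+1}|>2c+4\delta\) for all \(i\). Then \((x_i|x_l)_{x_j}\le c+2\delta\) for \(i\le j\le l\). In particular \(|x_i-x_0|\) is strictly increasing.
\item[(e)] \(\partial\Gamma\) has no isolated points, and all its \(\Gamma\)-orbits are dense. The pairs \((a^+,a^-)=\lim_n(a^n,a^{-n})\), for \(a\in\Gamma\) of infinite order, are dense in \(\partial\Gamma\times\partial\Gamma\).
\end{itemize}
\end{fact}

The \textbf{size} of a subset of \(\partial\Gamma\) is the supremum of \(e^{-(\xi|\eta)_o}\) over its pairs of points. We define Hausdorff dimension using size in place of diameter. Up to a constant factor, this is the dimension in a visual metric. The \textbf{shadow} of \(x\) is the set of endpoints of rays from \(o\) through \(x\), and has size at most \(Ce^{-|x|}\).

By Coornaert \cite{Co}, \(|S_n|\asymp e^{vn}\), and there is a quasi-invariant probability measure \(\nu\) on \(\partial\Gamma\), the Patterson--Sullivan measure, with \(\nu\{\eta:(\xi|\eta)_o\ge r\}\asymp e^{-vr}\). We also use the following weak mixing theorem. It is not needed for Theorem \ref{thm:spectrum}.

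\begin{theorem}[Bader--Furman \cite{BF}]\label{thm:BF}
For every ergodic probability-preserving action of \(\Gamma\) on \((\Omega,\PP)\), the diagonal action on \((\partial\Gamma\times\partial\Gamma\times\Omega,\ \nu\times\nu\times\PP)\) is ergodic.
\end{theorem}

\subsection{Random processes}

A random function on \(\Gamma\) or \(\Gamma^2\) is \textbf{equivariant} if it transforms as in Definition \ref{def:path}. For equivariant \(F\ge0\) we have the \textbf{Mass-Transport Principle} (MTP):
\[
\EE\sum_yF(o,y)=\EE\sum_xF(x,o).
\]
By ergodicity, an invariant set of positive density is a.s.\ non-empty.

Let us justify the two examples. The tree \(T_d\) is a Cayley graph of the free product of \(d\) groups of order two. An \(\operatorname{Aut}(T_d)\)-ergodic process is ergodic for this group, by the Howe--Moore argument of \cite[Section 2.3]{GH}. In first-passage percolation, optimal paths are uniform quasi-geodesics. By the Morse lemma an optimal path from \(x\) to \(z\) passes within \((x|z)_y+C\) of \(y\), which gives the last condition of Definition \ref{def:path}.

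Every path process satisfies
\begin{equation}\label{eq:lip}
|A_{x,y}-A_{x,z}|\le2K(1+|y-z|).
\end{equation}
So asymptotic means depend neither on the base point nor on the choice of ray. Given a real path process and \(t\in\RR\), we write
\[
W(x,y)=e^{A_{x,y}-t|x-y|}.
\]
This function is symmetric, and
\begin{equation}\label{eq:mult}
W(x,z)\asymp W(x,y)W(y,z)\qquad\text{whenever }(x|z)_y\le\delta+1.
\end{equation}

\subsection{The typical mean}

\begin{lemma}\label{lem:typical}
There is a random bi-infinite geodesic \((x_n)\) with \(x_0=o\), independent of \(\omega\), such that:
\begin{itemize}
\item its increments \(x_n^{-1}x_{n+1}\) are stationary;
\item \(\PP(x_n=g)\le Ce^{-vn}\) for all \(n\ge0\) and \(g\in\Gamma\);
\item the law of its pair of endpoints is absolutely continuous with respect to \(\nu\times\nu\).
\end{itemize}
For every real path process there is a constant \(\bar\alpha\) such that \(|\EE A_{o,x_n}-\bar\alpha n|\le K\) for all \(n\ge0\), and \(\MM(\zeta)=\bar\alpha\) for \(\nu\times\PP\)-a.e.\ \((\zeta,\omega)\).
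\end{lemma}

\begin{proof}
Fix a geodesic word for each element of \(S_N\). Pick one of these words uniformly, center it at a uniform position, and take a subsequential limit in law as \(N\to\infty\). The limit is stationary. At most \(|S_i||S_{N-i-n}|\le Ce^{-vn}|S_N|\) of the words have a prescribed product in positions \(i+1,\dots,i+n\), which gives the second property.

If the endpoints lie in two given sets of size \(e^{-n}\), then \(x_{-n}^{-1}x_n\) has boundedly many possible values, by Fact \ref{fact:geom}(c). This event therefore has probability at most \(Ce^{-2vn}\). Comparing with the \(\nu\times\nu\)-measure of products of balls gives absolute continuity.

The numbers \(a_n=\EE A_{o,x_n}\) satisfy \(|a_{n+n'}-a_n-a_{n'}|\le K\), so \(|a_n-\bar\alpha n|\le K\) for some \(\bar\alpha\). Kingman's theorem, applied to \(A_{x_i,x_j}+K\), shows that \(A_{o,x_n}/n\) converges a.s.\ to a limit with expectation \(\bar\alpha\). Finally, \(\MM_*\) and \(\MM^*\) are \(\Gamma\)-invariant functions of \((\zeta,\omega)\), so they are a.e.\ constant by Theorem \ref{thm:BF}. By absolute continuity both constants equal \(\bar\alpha\).
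\end{proof}

\section{An Upper Bound for the Dimension}\label{sec:upper}

In this section \(A\) is real. The pressure only controls paths that end in an invariant set \(U\), and a ray may stay far away from \(U\). The next lemma nevertheless provides an efficient cover of \emph{all} rays.

\begin{lemma}\label{lem:cover}
Let \(t>P(A)\). Almost surely there is a set \(V\subseteq\Gamma\setminus\{o\}\), visited infinitely often by every ray from \(o\), such that
\[
\sum_{y\in V}\frac{W(o,y)}{|y|}<\infty.
\]
\end{lemma}

\begin{proof}
Since \(t>P(A)\), some invariant set \(U\) of positive density satisfies \(\sum_{x\in U}(1+|x|)W(o,x)<\infty\) a.s. Define
\[
G(y)=\sum_{x\in U}W(y,x),\qquad Y(y)=\sum_{x\in U:\ (o|x)_y\le\delta+1}W(y,x).
\]
Almost surely \(0<G(y)<\infty\) for all \(y\). We claim that a.s.
\begin{equation}\label{eq:twosums}
\sum_y\frac{W(o,y)}{G(y)}<\infty\qquad\text{and}\qquad\sum_yW(o,y)Y(y)<\infty.
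\end{equation}
For the first sum, let each \(y\) send mass \(W(y,x)/G(y)\) to each \(x\in U\). Every vertex sends total mass one, so by the MTP every \(x\in U\) a.s.\ receives finite mass. By \eqref{eq:lip} we may replace \(x\) by \(o\). For the second sum, Fact \ref{fact:geom}(a) shows that at most \(C(1+|x|)\) vertices \(y\) have \((o|x)_y\le\delta+1\). By \eqref{eq:mult} the sum is then at most \(C\sum_{x\in U}(1+|x|)W(o,x)\).

Now let \((\zeta_n)\) be any ray from \(o\). Write \(W_n=W(o,\zeta_n)\), \(G_n=G(\zeta_n)\), \(Y_n=Y(\zeta_n)\), and
\[
R_n=\sum_{j=0}^nY_j/W_j.
\]
Note that \(R_0>0\). For each \(x\in U\), Fact \ref{fact:geom}(b) gives \(j\le n\) such that \(x\) is counted in \(Y_j\) and
\[
W(\zeta_n,x)\le CW(\zeta_n,\zeta_j)W(\zeta_j,x)\le C\frac{W_n}{W_j}W(\zeta_j,x).
\]
Summing over \(x\),
\begin{equation}\label{eq:GR}
G_n\le CW_nR_n.
\end{equation}
The first part of \eqref{eq:twosums} implies \(W_n/G_n\to0\), so \(R_n\to\infty\). Hence \(\prod_nR_{n-1}/R_n=0\), and a second use of \eqref{eq:GR} gives
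\[
\infty=\sum_{n\ge1}\Big(1-\frac{R_{n-1}}{R_n}\Big)=\sum_{n\ge1}\frac{Y_n}{W_nR_n}\le C\sum_{n\ge1}\frac{Y_n}{G_n}.
\]
Thus \(Y_n/G_n\ge n^{-2}\) infinitely often, and for such \(n\) we have \(Y_n+1/G_n\ge2/n\). So every ray visits
\[
V=\{y\ne o:\ Y(y)+1/G(y)\ge2/|y|\}
\]
infinitely often. The sum over \(V\) converges by \eqref{eq:twosums}.
\end{proof}

\begin{proposition}\label{prop:upper}
Almost surely, for every \(\alpha\), the set \(\{\MM_*\ge\alpha\}\) is empty if \(\alpha>P(A)\), and has dimension at most \(P(A)-\alpha\) otherwise.
\end{proposition}

\begin{proof}
Take a rational \(t>P(A)\), the corresponding set \(V\), and \(\eps>0\). Let \(V'=\{y\in V:A_{o,y}\ge(\alpha-\eps)|y|\}\). Every \(\zeta\) with \(\MM_*(\zeta)\ge\alpha\) lies in the shadows of infinitely many vertices of \(V'\), and
\[
\sum_{y\in V'}e^{-(t-\alpha+2\eps)|y|}\le\sum_{y\in V}W(o,y)e^{-\eps|y|}<\infty.
\]
If \(t-\alpha+2\eps\le0\), then \(V'\) is finite and there is no such \(\zeta\). Otherwise the dimension is at most \(t-\alpha+2\eps\).
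\end{proof}

\section{Kernels and Random Walks}\label{sec:lower}

For the lower bound we first extract from the pressure a supply of long segments, with at most unit weight ending at each vertex. We then join these segments into a stationary random walk that follows a geodesic.

\subsection{Kernels}

\begin{definition}
A \textbf{kernel} is an equivariant symmetric function \(\kappa:\Gamma^2\to[0,1]\), vanishing when \(|x-y|\) exceeds some constant, with \(\sum_y\kappa(x,y)\le1\) for all \(x\). Its \textbf{length}, \textbf{energy} and \textbf{entropy} are
\begin{gather*}
\ell(\kappa)=\EE\sum_y\kappa(o,y)|y|,\qquad A(\kappa)=\EE\sum_y\kappa(o,y)A_{o,y},\\
H(\kappa)=-\EE\sum_y\kappa(o,y)\log\kappa(o,y).
\end{gather*}
Let \(\cR\) be the set of \((\alpha,h)\in\RR^k\times\RR\) for which there are kernels \(\kappa_j\) with
\[
\ell(\kappa_j)\to\infty,\qquad A(\kappa_j)/\ell(\kappa_j)\to\alpha,\qquad\liminf_j H(\kappa_j)/\ell(\kappa_j)\ge h.
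\]
Put \(f_0(\alpha)=\sup\{h:(\alpha,h)\in\cR\}\).
\end{definition}

\begin{claim}\label{claim:concave}
The function \(f_0\) is concave and upper semicontinuous. The set \(\{f_0>-\infty\}\) is non-empty and compact, and \(0\le f_0\le C\) on it.
\end{claim}

\begin{proof}
Apply the inequality \(-p\log p\le-p\log q+q\) with \(q=e^{-(v+1)|y|}\). Together with the bound on \(A\), it gives
\begin{equation}\label{eq:HA}
0\le H(\kappa)\le C(1+\ell(\kappa)),\qquad|A(\kappa)|\le K(1+\ell(\kappa)).
\end{equation}
The uniform kernels on spheres show that \(\cR\ne\emptyset\), and a diagonal argument shows that \(\cR\) is closed. Given kernels \(\kappa,\kappa'\) and \(\theta\in[0,1]\), let \(\ell=\min\{\ell(\kappa),\ell(\kappa')\}\). Then
\[
\frac{\theta\ell}{\ell(\kappa)}\,\kappa+\frac{(1-\theta)\ell}{\ell(\kappa')}\,\kappa'
\]
is a kernel of length \(\ell\), since its coefficients sum to at most one. Energy is linear, and entropy is concave with \(H(0)=0\). Hence \(\cR\) is convex.
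\end{proof}

\begin{proposition}\label{prop:dual}
For every \(\beta\), \(P(\beta)\le\max_\alpha(f_0(\alpha)+\beta\cdot\alpha)\). Consequently \(f\le f_0\).
\end{proposition}

\begin{proof}
Let \(t<P(\beta)\), form \(W\) from the process \(\beta\cdot A\), and let \(W^{(n)}(x,y)=W(x,y)\one_{|x-y|\le n}\). We rescale \(W^{(n)}\) to a kernel, in the manner of Sinkhorn \cite{Si}. Choose a constant \(D>0\) with \(\sum_yW^{(n)}(o,y)<e^D\) a.s. On equivariant functions \(u:\Gamma\to[0,D]\), consider
\[
J(u)=\EE\Big(u(o)+\frac12\sum_yW^{(n)}(o,y)e^{-u(o)-u(y)}\Big).
\]
This is a continuous convex functional on a bounded closed convex subset of \(L^2(\Omega)\), so it has a minimizer \(u_n\). Put
\[
\kappa_n(x,y)=W^{(n)}(x,y)e^{-u_n(x)-u_n(y)},\qquad\pi(x)=\sum_y\kappa_n(x,y).
\]
By the MTP, the derivative of \(J\) at \(u_n\) in a direction \(\varphi\) is \(\EE[\varphi(o)(1-\pi(o))]\). Minimality gives \(\pi\le1\) where \(u_n<D\), and \(\pi\ge1\) where \(u_n>0\). Where \(u_n=D\) we have \(\pi<1\) by the choice of \(D\). So \(\kappa_n\) is a kernel, \(\pi u_n=u_n\), and
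\begin{equation}\label{eq:value}
H(\kappa_n)+\beta\cdot A(\kappa_n)-t\ell(\kappa_n)=\EE\sum_y\kappa_n(o,y)\big(u_n(o)+u_n(y)\big)=2\EE u_n(o).
\end{equation}

Suppose \(\EE u_n(o)\) stays bounded along a subsequence. Koml\'os's theorem \cite{Ko} says that an \(L^1\)-bounded sequence has a subsequence whose Ces\`aro means converge a.s.\ to an integrable limit. Call this limit \(u\). For fixed \(r\), the condition
\[
\sum_{|y|\le r}W(o,y)e^{-u(o)-u(y)}\le1
\]
is convex in \(u\), and \(u_n\) satisfies it for all \(n\ge r\). So the limit satisfies it for every \(r\). For a large constant \(c\), the set \(U=\{u\le c\}\) has positive density and \(\sum_{y\in U}W(o,y)\le e^{u(o)+c}<\infty\). This contradicts \(t<P(\beta)\).

Therefore \eqref{eq:value} tends to infinity. By \eqref{eq:HA}, \(\ell(\kappa_n)\to\infty\). Dividing \eqref{eq:value} by \(\ell(\kappa_n)\) and passing to a subsequence, we find \((\alpha,h)\in\cR\) with \(h+\beta\cdot\alpha\ge t\). This proves the first assertion. The second follows from Claim \ref{claim:concave} and the Fenchel--Moreau theorem.
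\end{proof}

\subsection{Walks that follow geodesics}

Call a sequence \((x_i)\) a \textbf{\(\Sigma\)-walk} if \(x_i^{-1}x_{i+1}\in\Sigma\) for all \(i\). The next lemma is a ping-pong statement of a familiar kind; compare \cite{AMS,Go}.

\begin{lemma}\label{lem:sigma}
There are a set \(\Sigma\subseteq\Gamma\) and finite sets \(Q\subseteq\Gamma\) and \(B\subseteq\Sigma\) such that:
\begin{itemize}
\item[(a)] along every \(\Sigma\)-walk, \((x_i|x_l)_{x_j}\le C\) for \(i\le j\le l\), and \(|x_i-x_0|\) is strictly increasing;
\item[(b)] for every \(g\in\Gamma\) there are \(q,q'\in Q\) with \(qgq'\in\Sigma\);
\item[(c)] \(B\) generates \(\Gamma\) as a group.
\end{itemize}
\end{lemma}

\begin{proof}
Let \(O^+,O^-\subseteq\Gamma\cup\partial\Gamma\) be open sets that meet \(\partial\Gamma\) and have disjoint closures. The products \((g|g')_o\) with \(g\in O^-\) and \(g'\in O^+\) are bounded by some \(c\). Let
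\[
\Sigma=\{g\in\Gamma:\ g\in O^+,\ g^{-1}\in O^-,\ |g|>2c+4\delta\}.
\]
It is non-empty by Fact \ref{fact:geom}(e), and (a) is Fact \ref{fact:geom}(d).

If (b) fails for every finite \(Q\), there is a sequence \(g_n\) such that, for each fixed \(q,q'\), eventually \(qg_nq'\notin\Sigma\). Then \(|g_n|\to\infty\), and we may assume \(g_n\to\xi\) and \(g_n^{-1}\to\eta\) in \(\partial\Gamma\). Choose \(q,q'\) with \(q\xi\in O^+\) and \(q'^{-1}\eta\in O^-\). Then \(qg_nq'\in\Sigma\) for large \(n\), a contradiction.

For (c), given \(g\in\Gamma\), choose \(a,b\) of infinite order with \(a^\pm,b^\pm\in O^\pm\) and \(gb^+\ne a^-\). Then \((a^{-n}|gb^n)_o\) is bounded, so \(a^ngb^n\to a^+\), and likewise \((a^ngb^n)^{-1}\to b^-\). For large \(n\) the elements \(a^n\), \(b^n\) and \(a^ngb^n\) all lie in \(\Sigma\). Thus \(\Sigma\) generates \(\Gamma\), and so does a finite subset of it.
\end{proof}

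For a random walk \((x_i)\) on \(\Gamma\) with transition probabilities \(p\), which may depend on \(\omega\), write
\[
\Delta_i=\big(|x_{i-1}-x_i|,\ A_{x_{i-1},x_i},\ -\log p(x_{i-1},x_i)\big).
\]

\begin{lemma}\label{lem:walk}
For every kernel \(\kappa\) there are equivariant transition probabilities \(p\), supported on steps from a finite subset of \(\Sigma\), with the following properties.
\begin{itemize}
\item[(a)] For a.e.\ \(\omega\) and every starting vertex, \(\frac1n\sum_{i\le n}\Delta_i\) converges a.s.\ to a deterministic vector \(\mu=(\mu^1,\mu^2,\mu^3)\). The walk also visits any given invariant set of positive density infinitely often a.s.
\item[(b)] For some \(c\in[1,C]\),
\[
|c\mu^1-\ell(\kappa)|\le C,\qquad|c\mu^2-A(\kappa)|\le C,\qquad c\mu^3\ge H(\kappa)-C.
\]
\end{itemize}
Here \(C\) does not depend on \(\kappa\).
\end{lemma}

\begin{proof}
View \(\kappa\) as a flow, sending mass \(\kappa(x,y)\) from \(x\) to \(y\). By symmetry it is \emph{balanced}: at every vertex the inflow equals the outflow. For each \(g\) fix \(q,q'\) as in Lemma \ref{lem:sigma}(b), and reroute the mass from \(x\) to \(y=xg\) along
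\[
x\to xq^{-1}\to yq'\to y.
\]
The middle step lies in \(\Sigma\). Let \(\kappa'\) be the flow formed by all the middle steps.

Write each element of \(Q^{-1}\) as a fixed word in \(B\cup B^{-1}\), and route the first and last steps along these words. Record a move from \(zb\) to \(z\), where \(b\in B\), as negative mass on the pair \((z,zb)\). Since the row and column sums of \(\kappa\) are at most one, this gives a signed flow \(\varphi\) on the pairs \((z,zb)\) with \(|\varphi|\le C_1\), where \(C_1\) does not depend on \(\kappa\). Rerouting preserves balance, and a constant flow on the pairs \((z,zb)\) is balanced. Hence
\[
F(x,y)=\kappa'(x,y)+\varphi(x,y)+(C_1+1)\one_{x^{-1}y\in B}
\]
is non-negative, equivariant and balanced. It uses only steps in \(\Sigma\), and is positive on all steps in \(B\). Its row sums \(\pi(x)\) lie in \([1,C]\). Let \(p(x,y)=F(x,y)/\pi(x)\) and \(c=\EE\pi(o)\).

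By balance and the MTP, the environment \(x_n^{-1}\omega\) seen from the walk is a stationary Markov chain under the measure \(c^{-1}\pi(o)\,d\PP\). An event invariant for this chain is invariant under each \(b\in B\), hence under \(\Gamma\), hence trivial. The ergodic theorem now gives (a), with \(\mu\) the stationary mean of \(\Delta_1\).

Define \(\ell(F)\), \(A(F)\) and \(H(F)\) by the same formulas as for kernels. Then \(c\mu^1=\ell(F)\) and \(c\mu^2=A(F)\), and \(c\mu^3\ge H(F)\) because \(\pi\ge1\). Rerouting moves the endpoints of each step a bounded distance, and the added flow is bounded and lives on \(B\). So \(\ell(F)=\ell(\kappa)+O(1)\) and \(A(F)=A(\kappa)+O(1)\).

Finally, each value of \(F\) is a sum of at most \(N=|Q|^2+1\) non-negative terms. These are values of \(\kappa\), each used exactly once overall, and one bounded term on the steps in \(B\). For \(p_1,\dots,p_N\ge0\) with sum \(p_*\) we have
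\[
-p_*\log p_*\ge-\sum_ip_i\log p_i-p_*\log N.
\]
Summing and using the MTP gives \(H(F)\ge H(\kappa)-C\).
\end{proof}

To reach an exact value of \(\alpha\) we run these walks one after another, in the spirit of the inhomogeneous measures of \cite{AB}.

\begin{proposition}\label{prop:lower}
Almost surely, for all \((\alpha,h)\in\cR\), the set \(\cE(\alpha)\) is non-empty and has dimension at least \(h\).
\end{proposition}

\begin{proof}
Fix a countable family of kernels whose triples \((\ell,A,H)\) are dense among the triples of all kernels. For \(\kappa\) in the family and \(j\ge1\), let \(U(\kappa,j)\) be the set of starting vertices from which the walk of Lemma \ref{lem:walk} satisfies, with probability at least \(1-2^{-j-1}\),
\begin{equation}\label{eq:good}
\Big|\sum_{i\le n}\Delta_i-n\mu\Big|\le N(\kappa,j)+n\qquad\text{for all }n.
\end{equation}
We choose the constant \(N(\kappa,j)\) so large that this invariant set has positive density, and also larger than every step of the walk. Fix \(\omega\) for which Lemma \ref{lem:walk}(a) holds for all these countably many walks and sets.

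Given \((\alpha,h)\in\cR\), choose kernels \(\kappa_j\) from the family as in the definition of \(\cR\). Write \(U_j=U(\kappa_j,j)\) and \(N_j=N(\kappa_j,j)\). By Lemma \ref{lem:walk}(b), the mean vectors satisfy
\[
\mu_j^1\to\infty,\qquad\mu_j^2/\mu_j^1\to\alpha,\qquad\liminf_j\mu_j^3/\mu_j^1\ge h.
\]
Start at a vertex \(x_0\in U_1\) and proceed in stages. In stage \(j\), run the walk of \(\kappa_j\) until the first time that it has made at least \(N_{j+1}\) steps in this stage and is in \(U_{j+1}\). Every stage ends a.s. With probability at least \(\frac12\), the bound \eqref{eq:good} holds in every stage, and we work on this event.

Let \(j(i)\) be the stage of step \(i\), and compute \(\Delta_i\) with the transition probabilities of that stage. Since \(N_2+\dots+N_{j(n)}\le n\), we have
\[
\sum_{i\le n}\Delta_i=\sum_{i\le n}\mu_{j(i)}+O(n),
\]
and step \(n\) has length \(O(n)\). The implied constants may depend on \(N_1\). Put \(r_n=|x_n-x_0|\). By Lemma \ref{lem:sigma}(a), \(r_n\) and \(A_{x_0,x_n}\) differ by \(O(n)\) from the first two coordinates of \(\sum_{i\le n}\Delta_i\). The stage is determined by the past, so the third coordinate is \(-\log\theta_n\), where \(\theta_n\) is the probability of the path \((x_0,\dots,x_n)\). As \(\mu^1_{j(i)}\to\infty\), all the errors are negligible, and
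\begin{equation}\label{eq:limits}
\frac n{r_n}\to0,\qquad\frac{r_{n+1}}{r_n}\to1,\qquad\frac{A_{x_0,x_n}}{r_n}\to\alpha,\qquad\liminf_n\frac{-\log\theta_n}{r_n}\ge h.
\end{equation}
By Lemma \ref{lem:sigma}(a) and Fact \ref{fact:geom}(a), \(x_n\) converges to some \(\zeta\in\partial\Gamma\) and stays within \(C\) of a ray from \(x_0\) to \(\zeta\). So \eqref{eq:lip} and \eqref{eq:limits} give \(\zeta\in\cE(\alpha)\).

It remains to bound the dimension, for which we use \(x_0\) as base point. By Egorov's theorem, \eqref{eq:limits} holds uniformly on an event \(\mathcal G\) of positive probability. Let \(n(r)\) be the last \(n\) with \(r_n\le r\). Uniformly on \(\mathcal G\), we have \(n(r)=o(r)\) and \(\theta_{n(r)}\le e^{-hr+o(r)}\).

Suppose \(\zeta\) lies in a given set of size \(e^{-r}\). Then \(x_0,\dots,x_{n(r)}\) lie within \(C\) of one fixed geodesic of length \(\lceil r\rceil\), by Fact \ref{fact:geom}(c). They therefore form a subset of cardinality \(o(r)\) of a fixed set of \(O(r)\) vertices. This subset determines the path, because \(r_n\) is strictly increasing. So there are only \(e^{o(r)}\) possible paths, and the law of \(\zeta\), restricted to \(\mathcal G\), gives our set mass at most \(e^{-hr+o(r)}\). The mass distribution principle yields \(\dim\cE(\alpha)\ge h\).
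\end{proof}

\subsection{Proof of Theorem \ref{thm:spectrum}}

The definition of the pressure shows that \(P(\beta)\) is \(K\)-Lipschitz in \(\beta\), so the infimum defining \(f\) may be taken over rational \(\beta\). Apply Proposition \ref{prop:upper} to \(\beta\cdot A\) for all rational \(\beta\). Almost surely, whenever \(\cE(\alpha)\ne\emptyset\), we get \(0\le\dim\cE(\alpha)\le f(\alpha)\).

If \(f_0(\alpha)>-\infty\), then \(\cE(\alpha)\ne\emptyset\), and Propositions \ref{prop:dual} and \ref{prop:lower} give
\[
f(\alpha)\le f_0(\alpha)\le\dim\cE(\alpha)\le f(\alpha).
\]
If \(f_0(\alpha)=-\infty\), then \(f(\alpha)=-\infty\) and \(\cE(\alpha)=\emptyset\). Thus \(f=f_0\), and the properties of \(I\) follow from Claim \ref{claim:concave}. Proposition \ref{prop:dual} gives \(P(\beta)\le\max(f(\alpha)+\beta\cdot\alpha)\), and the reverse inequality holds by the definition of \(f\).

Let \(k=1\). Since \(\cE(\max I)\ne\emptyset\), we have \(\ssust\ge\max I\). Proposition \ref{prop:upper} gives \(\ssust\le P(\beta)/\beta\) for \(\beta>0\), and the right side tends to \(\max I\) as \(\beta\to\infty\). \qed

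\section{Existence of Exceptional Rays}\label{sec:existence}

From now on \(A\) is real. By Lemma \ref{lem:typical}, \(\cE(\bar\alpha)\) has full \(\nu\)-measure, so \(f(\bar\alpha)=v\). Taking \(U=\Gamma\) shows \(P(0)\le v\). Hence
\begin{equation}\label{eq:top}
f\le v=P(0),\qquad P(\beta)\ge v+\beta\bar\alpha.
\end{equation}

\subsection{A bound on the partition function}

\begin{proposition}\label{prop:annealed}
Suppose that \(A_{x,y}\le a|x-y|+C\) a.s. If \(t\ge P(A)\) and \(t>a+v/2\), then
\[
\sup_n\ e^{-tn}\,\EE\sum_{y\in S_n}e^{A_{o,y}}<\infty.
\]
\end{proposition}

\begin{proof}
Assume first that \(t>P(A)\), and take \(U\) and \(G\) as in the proof of Lemma \ref{lem:cover}. Fix \(x\in U\) and a geodesic from \(o\) to \(x\). For \(y\in S_n\), let \(z\) be the vertex of this geodesic at distance \(j=\lfloor(x|y)_o\rfloor\le n\) from \(o\). By Fact \ref{fact:geom}(b) and \eqref{eq:mult}, we have \(|z-y|=n-j+O(1)\) and
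\[
W(o,y)W(y,x)\le CW(o,x)W(z,y)^2\le CW(o,x)e^{-2(t-a)(n-j)}.
\]
At most \(Ce^{v(n-j)}\) vertices \(y\) correspond to a given \(j\), and \(2(t-a)>v\). Summing over \(y\), and then over \(x\in U\), gives
\[
\sum_{y\in S_n}W(o,y)G(y)\le CG(o).
\]
Now use \(2\le s+1/s\), the symmetry of \(W\), and the MTP:
\begin{align*}
\EE\sum_{y\in S_n}W(o,y)&\le\frac12\,\EE\sum_{y\in S_n}W(o,y)\Big(\frac{G(y)}{G(o)}+\frac{G(o)}{G(y)}\Big)\\
&=\EE\sum_{y\in S_n}W(o,y)\frac{G(y)}{G(o)}\le C.
\end{align*}
The constant does not depend on \(n\) or \(U\), and is locally uniform in \(t>a+v/2\). The case \(t=P(A)\) follows by taking a limit.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dichotomy}}

Subtracting \(\bar\alpha|x-y|\), we may assume \(\bar\alpha=0\). If \(A\) is bounded, then \(P(\beta)=v\) for all \(\beta\), so the two cases exclude each other. Suppose \(P(\beta)>v\) for all \(\beta\ne0\). The formula for \(P\) in Theorem \ref{thm:spectrum}, with \(f\le v\), shows that \(I\) contains points of both signs. The concave function \(f\) is then continuous at \(0\).

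It remains to show that \(A\) is bounded if \(P(\beta)=v\) for some \(\beta\ne0\). We may take \(\beta>0\). By convexity and \eqref{eq:top}, we may also assume \(\beta K<v/2\). We first show that \(A\) is tight along typical geodesics, and then recover \(A_{x,y}\) from a cross-ratio, as is usual in length rigidity \cite{Fu}.

\medskip\noindent\emph{Step 1: tightness.}
Proposition \ref{prop:annealed}, applied to \(\beta A\) with \(t=v\), gives \(\EE Z_n(\beta)\le Ce^{vn}\). For the random geodesic of Lemma \ref{lem:typical}, it follows that \(\EE e^{\beta A_{o,x_n}}\le C\). Since also \(|\EE A_{o,x_n}|\le K\), stationarity yields
\begin{equation}\label{eq:tight}
\EE|A_{x_{-i},x_j}|\le C\qquad\text{for all }i,j\ge0.
\end{equation}

\medskip\noindent\emph{Step 2: a uniform version.}
For each \(\xi\in\partial\Gamma\) let \((\xi_n)\) be the lexicographically first ray from \(o\) to \(\xi\). Define
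\[
\Phi_{r,N}(\xi,\eta,\omega)=N^{-2}\,\#\{1\le i,j\le N:\ |A_{\xi_i,\eta_j}|>r\}.
\]
Pass to a subsequence of \(N\) along which, for every integer \(r\), these functions converge weak-\(*\) in \(L^\infty(\nu\times\nu\times\PP)\) to some \(\Phi_r\).

Composing \(\Phi_{r,N}\) with \(\gamma\in\Gamma\) amounts to using rays from \(\gamma^{-1}\) instead of \(o\). By Fact \ref{fact:geom}(c) and \eqref{eq:lip}, there is an integer \(C_2\), independent of \(\gamma\), such that \(\Phi_{r+C_2,N}\circ\gamma\le\Phi_{r,N}+o(1)\) pointwise as \(N\to\infty\). Thus \(\Phi_{r+C_2}\circ\gamma\le\Phi_r\). The function \(\sup_\gamma\Phi_{r+C_2}\circ\gamma\) is invariant, so it is constant by Theorem \ref{thm:BF}. Hence
\[
\Phi_{r+C_2}\le\operatorname{ess\,inf}\Phi_r\qquad\text{a.e.}
\]
The endpoints of the random geodesic have an absolutely continuous law. Integrating \(\Phi_r\) against this law and \(\PP\), and using \eqref{eq:tight} with Markov's inequality, shows that \(\operatorname{ess\,inf}\Phi_r\to0\) as \(r\to\infty\). So we can fix \(r\) with \(\Phi_r\le\frac15\) a.e.

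\medskip\noindent\emph{Step 3: the cross-ratio.}
Fix three open subsets of \(\Gamma\cup\partial\Gamma\) that meet the boundary and have disjoint closures. Gromov products at \(o\) between points of different sets are at most some \(c\). By hyperbolicity, for any \(g\in\Gamma\), at least two of the sets have the property that \((g|z)_o\le c+\delta\) for all their vertices \(z\).

Let \(|x-y|>2c+3\delta\). Choose two such sets for \(g=x^{-1}y\), and call their translates by \(x\) \(O_1\) and \(O_2\). Choose \(O_3\) and \(O_4\) in the same way, with \(x\) and \(y\) exchanged. For any vertices \(z_i\in O_i\), all of
\[
(z_1|z_2)_x,\quad(z_3|z_4)_y,\quad(x|z_3)_y,\quad(x|z_4)_y,\quad(z_1|z_3)_x,\quad(z_2|z_4)_x
\]
are at most \(c+2\delta\). For the last two, apply hyperbolicity at \(x\), using \((y|z_l)_x\ge|x-y|-c-\delta\) for \(l=3,4\). Therefore
\[
\big|2A_{x,y}-\big(A_{z_1,z_3}+A_{z_2,z_4}-A_{z_1,z_2}-A_{z_3,z_4}\big)\big|\le C_3,
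\]
where \(C_3\) does not depend on \(x,y\).

Suppose the event \(D=\{2|A_{x,y}|>4r+C_3\}\) has positive probability. On \(D\), one of the four terms in parentheses always exceeds \(r\) in absolute value. Take \(\xi^i\in O_i\cap\partial\Gamma\), and average over the first \(N\) vertices of each of the four rays. The sum of the four corresponding values of \(\Phi_{r,N}\) is then at least \(1-o(1)\). Integrate over \(\omega\in D\) and over \(\xi^1,\dots,\xi^4\), noting that \(\nu(O_i\cap\partial\Gamma)>0\). In the limit we get \(1\le\frac45\), which is false.

So \(2|A_{x,y}|\le4r+C_3\) a.s.\ whenever \(|x-y|>2c+3\delta\). The remaining pairs are bounded by Definition \ref{def:path}. \qed

\section{Large Deviations}\label{sec:ld}

\subsection{Proof of Theorem \ref{thm:cramer}}

Again assume \(\bar\alpha=0\). For \(\alpha\in I\) and \(\eps>0\), let \(\mathcal N_n\) be the set of \(x\in S_n\) with \(|A_{o,x}-\alpha n|\le\eps n\). The set \(\cE(\alpha)\) is a countable union of sets, each of which is covered by the shadows of \(\mathcal N_n\) for \emph{all} large \(n\). So Theorem \ref{thm:spectrum} gives
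\begin{equation}\label{eq:count}
\liminf_n\tfrac1n\log|\mathcal N_n|\ge f(\alpha)\qquad\text{a.s.}
\end{equation}
Choosing \(\alpha\) with \(P(\beta)=f(\alpha)+\beta\alpha\), we get \(\liminf\frac1n\log Z_n(\beta)\ge P(\beta)\) a.s. By Fatou's lemma the same bound holds for \(\EE Z_n(\beta)\).

If \(|\beta|\le\beta_0\), then \(|\beta|L+v/2\le v\le P(\beta)\). So Proposition \ref{prop:annealed} applies to \(\beta A\) for every \(t>P(\beta)\). This gives the matching upper bound for \(\EE Z_n(\beta)\), and the Borel--Cantelli lemma gives it for \(Z_n(\beta)\).

Now let \(0\le\alpha<\alpha_1\). For \(\beta<0\) we have \(P(\beta)-\beta\alpha\ge v\), by \eqref{eq:top}. For \(\beta>\beta_0\), convexity gives \(P(\beta)\ge v+\beta\alpha_1\), and again \(P(\beta)-\beta\alpha\ge v\). Since \(P(0)=v\), it follows that
\[
f(\alpha)=\min_{0\le\beta\le\beta_0}\big(P(\beta)-\beta\alpha\big).
\]
Let \(\beta\) attain this minimum. The inequality \(N_n(\alpha)\le e^{-\beta\alpha n}Z_n(\beta)\) gives the upper bounds for \(N_n(\alpha)\) and \(\EE N_n(\alpha)\). It also gives
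\[
N_n(\alpha-\eps)\le e^{n(f(\alpha)+\beta_0\eps+o(1))}\qquad\text{a.s.}
\]
Every point of \(\{\MM^*\ge\alpha\}\) lies in the shadows of infinitely many vertices counted here. So this set has dimension at most \(f(\alpha)\), and it contains \(\cE(\alpha)\).

Finally, \(P(\beta_0)\le v+\beta_0\max I\), so \(\alpha<\alpha_1\le\max I\). Apply \eqref{eq:count} at points slightly larger than \(\alpha\). As \(f\) is continuous on \(I\), this gives the lower bound for \(N_n(\alpha)\), and hence for its expectation. \qed

\begin{remark}\label{rem:worm}
Some restriction on \(\beta\) is necessary. The worm process of \cite[Section 4]{GH} is a bounded ergodic process whose cloud speed \(\scloud=\limsup\frac1n\max_{x\in S_n}A_{o,x}\) exceeds \(\ssust\). For large \(\beta\), it therefore satisfies
\[
\limsup_n\tfrac1n\log Z_n(\beta)\ge\beta\scloud>v+\beta\ssust\ge P(\beta).
\]
The same example shows that Theorem \ref{thm:spectrum} would be false if the pressure were defined with \(U=\Gamma\).
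\end{remark}

\subsection{Proof of Theorem \ref{thm:tree}}

Assume \(\EE(X)=0\). We build kernels by tilting the non-backtracking walk toward heavy edges. For an edge \(e\), let
\[
\phi(e)=\tfrac12\big(\operatorname{sgn}A(e)-\EE\operatorname{sgn}X\big).
\]
Then \(|\phi|\le1\), \(\EE\phi=0\), \(\EE\phi^2\le\frac14\) and \(\EE[\phi(e)A(e)]=m/2\). For a path \((x,y,z)\), put
\[
\Psi(x,y,z)=\phi(xy)+\phi(yz)-\frac1{d-2}\sum_{w\sim y,\ w\ne x,z}\phi(yw).
\]
This is symmetric in \(x\) and \(z\), it satisfies \(|\Psi|\le3\) and \(\EE\Psi=0\), and
\begin{equation}\label{eq:row}
\sum_{z\sim y,\ z\ne x}\Psi(x,y,z)=(d-1)\phi(xy).
\end{equation}
Let \(\rho=\EE[\phi(xy)\phi(yz)]\). Expanding \(\EE(\sum_{w\sim y}\phi(yw))^2\ge0\) gives \((d-1)\rho\ge-\EE\phi^2\). Hence
\[
\EE\Psi^2=\frac{(2d-3)\EE\phi^2-(d-1)\rho}{d-2}\le\frac{2(d-1)}{d-2}\,\EE\phi^2\le1.
\]

Let \(\eps=2s/m\), so that \(|\eps|\le\frac13\). For a path \((x_0,\dots,x_n)\) with \(n\ge2\), define
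\[
\kappa_n(x_0,x_n)=\frac1{2d(d-1)^{n-1}}\cdot\frac{\prod_{i=1}^{n-1}\big(1+\eps\Psi(x_{i-1},x_i,x_{i+1})\big)}{\prod_{i=1}^{n-2}\big(1+\eps\phi(x_ix_{i+1})\big)},
\]
and let \(\kappa_n\) vanish on pairs at other distances. This function is symmetric. By \eqref{eq:row} we can sum out the vertices one at a time, from either end. The paths with a given edge in a given position have total weight \((1+\eps\phi)/(2d)\). Those with a given triple in a given position have total weight \((1+\eps\Psi)/(2d(d-1))\). In particular \(\kappa_n\) is a kernel. The MTP gives \(\ell(\kappa_n)=n/2\), \(A(\kappa_n)/\ell(\kappa_n)=\eps m/2=s\), and
\[
\frac{H(\kappa_n)}{\ell(\kappa_n)}\to\log(d-1)-\EE\big[(1+\eps\Psi)\log(1+\eps\Psi)\big]+\EE\big[(1+\eps\phi)\log(1+\eps\phi)\big].
\]
The last term is non-negative by Jensen's inequality, and \((1+u)\log(1+u)\le u+u^2\). So the limit is at least \(\log(d-1)-\eps^2\). Since \(f=f_0\), the first assertion follows.

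For the second, take \(s_0=m^2/(25L)\), which is at most \(m/6\). Using \(P(\beta_0)\ge f(s_0)+\beta_0s_0\) and \(v\ge\log2\),
\[
\alpha_1\ge s_0-\frac{4s_0^2}{m^2\beta_0}=s_0\Big(1-\frac8{25v}\Big)>\frac{m^2}{50L}.
\]
By invariance, \(\EE N_n(s)=|S_n|\,\PP(A_{\gamma_0,\gamma_n}\ge ns)\), and Theorem \ref{thm:cramer} completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{AMS} H. Abels, G. Margulis and G. Soifer, Semigroups containing proximal linear maps, \emph{Israel J. Math.} 91 (1995).
\bibitem{AFH} M. Ab\'ert, M. Fr\k{a}czyk and B. Hayes, Growth dichotomy for unimodular random rooted trees, \emph{Ann. Probab.} 53 (2025).
\bibitem{AB} N. Attia and J. Barral, Hausdorff and packing spectra, large deviations, and free energy for branching random walks in \(\RR^d\), \emph{Comm. Math. Phys.} 331 (2014).
\bibitem{BF} U. Bader and A. Furman, Some ergodic properties of metrics on hyperbolic groups, arXiv:1707.02020.
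\bibitem{BM} R. Basu and M. Mj, First passage percolation on hyperbolic groups, \emph{Adv. Math.} 408 (2022).
\bibitem{BG} I. Benjamini and O. Gurel-Gurevich, A density version for H\"aggstr\"om's theorem, arXiv:1702.04688.
\bibitem{BP} I. Benjamini and Y. Peres, Tree-indexed random walks on groups and first passage percolation, \emph{Probab. Theory Related Fields} 98 (1994).
\bibitem{BJ} C. Bishop and P. Jones, Hausdorff dimension and Kleinian groups, \emph{Acta Math.} 179 (1997).
\bibitem{BD} W. Bryc and A. Dembo, Large deviations and strong mixing, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 32 (1996).
\bibitem{CT} S. Cantrell and R. Tanaka, The Manhattan curve, ergodic theory of topological flows and rigidity, \emph{Geom. Topol.} 29 (2025).
\bibitem{Co} M. Coornaert, Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov, \emph{Pacific J. Math.} 159 (1993).
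\bibitem{Fu} A. Furman, Coarse-geometric perspective on negatively curved manifolds and groups, in \emph{Rigidity in Dynamics and Geometry}, Springer, 2002.
\bibitem{GdH} \'E. Ghys and P. de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Birkh\"auser, 1990.
\bibitem{Go} S. Gou\"ezel, Exponential bounds for random walks on hyperbolic spaces without moment conditions, \emph{Tunis. J. Math.} 4 (2022).
\bibitem{Gr} M. Gromov, Hyperbolic groups, in \emph{Essays in Group Theory}, Springer, 1987.
\bibitem{GH} O. Gurel-Gurevich and N. Hen, Exceptional rays of invariant processes on trees, arXiv:2611.29862.
\bibitem{Ko} J. Koml\'os, A generalization of a problem of Steinhaus, \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967).
\bibitem{LP} R. Lyons and R. Pemantle, Random walk in a random environment and first-passage percolation on trees, \emph{Ann. Probab.} 20 (1992).
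\bibitem{Sa} O. Sarig, Thermodynamic formalism for countable Markov shifts, \emph{Ergodic Theory Dynam. Systems} 19 (1999).
\bibitem{Si} R. Sinkhorn, A relationship between arbitrary positive matrices and doubly stochastic matrices, \emph{Ann. Math. Statist.} 35 (1964).
\bibitem{Ta} R. Tanaka, Hausdorff spectrum of harmonic measure, \emph{Ergodic Theory Dynam. Systems} 37 (2017).
\end{thebibliography}

\end{document}
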